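# The Multi-Critical Point of the Potts Gauge Glass with Many States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $q$-state Potts gauge glass on the square lattice along the Nishimori line. Duality with replicas predicts that the multi-critical point lies at a concentration $\frac12-\frac{\ln 2}{\ln q}$ of nonzero bonds, up to smaller terms, when $q$ is large. We prove that its distance from $\frac12$ lies between $c/\ln q$ and $C/\ln q$, with absolute constants $c$ and $C$. The proof uses near-critical percolation in place of the replica limit. It does not determine the constant.

Few quantitative predictions for finite-dimensional spin glasses can be tested without simulation. One candidate, discussed in the review of Kawashima and Rieger [1], is the formula of Nishimori and Nemoto [2] for the multi-critical point of gauge-symmetric models. It agrees closely with numerical estimates, but it rests on an uncontrolled replica limit and on the assumption that the multi-critical point is self-dual.

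The formula makes a definite statement about spins with many states: the transition approaches the percolation threshold, but only logarithmically slowly. The leading term has a simple geometric meaning, whereas the correction comes from frustration. We show that the predicted order of the correction is right, by proving matching upper and lower bounds.

Section 1 states the result and compares it with earlier work. Section 2 supplies the percolation estimates. Sections 3 and 4 treat the ferromagnetic and the paramagnetic side. Section 5 lists what remains open.

## 1. Where Is the Multi-Critical Point?

### 1.1 The Model and the Duality Conjecture

Let $\Lambda_n=[-n,n]^2\cap\mathbb Z^2$. All distances are in the maximum norm. Orient each bond $e=(x,y)$ and write $\nabla_eS=S_y-S_x$ for spins $S_x\in\mathbb Z_q$. The Potts gauge glass [4,5] with free boundary condition is

$$H=-\sum_{e}\mathbf 1\{\nabla_eS=J_e\}.$$

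The $J_e$ are independent. Each is $0$ with probability $1-p$ and takes each other value with probability $p/(q-1)$, where $0<p<1-1/q$. Thus our $p$ counts the bonds that are *not* ferromagnetic. The Nishimori line, or N-line, is $e^{\beta_p}=(1-p)(q-1)/p$.

With $\langle\cdots\rangle_\beta$ for the thermal average and $[\cdots]$ for the bond average, put

$$G_n^\beta(x,x')=\big[\langle \mathbf 1\{S_x=S_{x'}\}\rangle_\beta\big]-\frac1q,\qquad G_n=G_n^{\beta_p},\qquad M_n=\frac1{|\Lambda_n|^2}\sum_{x,x'}G_n(x,x').$$

The multi-critical point is $p_N(q)=\sup\{p:\liminf_n M_n>0\}$, with $\sup\emptyset=0$. The conjecture of [2] identifies it with the root of

$$-(1-p)\ln(1-p)-p\ln\frac p{q-1}=\frac12\ln q .$$

For large $q$ this root is

$$p=\frac12-\frac{\ln2}{\ln q}+O\big((\ln q)^{-3}\big).\tag{1}$$

### 1.2 What Is Known?

The conjecture is close to the numerical value for $q=3$ [5], although a refined duality calculation indicates that it is not exact at fixed $q$ [6]. The same model governs optimal decoding of the $\mathbb Z_q$ toric code, where the conjectured value is the hashing bound [7,8]. The question has been studied by simulation [8] and, recently, by further replica arguments [9,10].

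The rigorous bounds are far from (1). Contour arguments give order only for small $p$ [7,11]. In the other direction, a comparison with percolation [11] gives $p_N\le\frac12-\frac1{2q}$.

The information-percolation method [12] improves this comparison by using the contraction coefficient of a single bond. For the present model that coefficient differs from $1-p$ by $O(1/q)$, so the method cannot give more than $p_N\le \frac12-O(1/q)$. On trees, a correction of order $1/\ln q$ appears in the non-reconstruction bound of Gu and Polyanskiy [13], whose argument uses the tree structure. We know of no published bound of that order, in either direction, on the square lattice.

### 1.3 The Result

**Theorem.** *There are absolute constants $c,C,\gamma,q_0>0$ such that the following holds for $q\ge q_0$.*

*(a) If $p\le\frac12-C/\ln q$, then $\liminf_nM_n\ge(\ln q)^{-\gamma}$.*

*(b) If $p\ge\frac12-c/\ln q$, then for all $n$, all $x,x'\in\Lambda_n$ and all $\beta\in[0,\infty]$,*

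$$|G_n^\beta(x,x')|\le C\exp\big(-|x-x'|/(\ln q)^{\gamma}\big).$$

*Consequently, after adjusting $c$ and $C$,*

$$\frac c{\ln q}\le\frac12-p_N(q)\le\frac C{\ln q}\qquad\text{for all } q\ge2 .$$

Part (b) includes a range of $p$ in which the ferromagnetic bonds percolate, yet ferromagnetic order is absent at every temperature.

The following heuristic guides the proof. A loop of ferromagnetic bonds supplies one constraint, worth an entropy $\ln q$. Locating the loop costs an entropy of order one for each bond that cannot be bypassed on smaller scales. At distance $\varepsilon$ from the percolation threshold, a loop as large as the correlation length has about $1/\varepsilon$ such bonds. The two entropies balance when $\varepsilon$ is of order $1/\ln q$, whatever the values of the critical exponents.

### 1.4 Consequences of Gauge Invariance

We recall the standard identities [3]. Let $\sigma$ be a uniform spin configuration independent of $J$, and put $Y=J+\nabla\sigma$. The conditional law of $\sigma$ given $Y$ is the Gibbs measure at $\beta_p$ with bonds $Y$. Let $\tau$ be a second, conditionally independent sample from it.

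Then $S=\tau-\sigma$ is a Gibbs sample for the bonds $J$. Since $(\tau,Y)$ and $(\sigma,Y)$ have the same law,

$$J':=J-\nabla S=Y-\nabla\tau\quad\text{has the same law as }J.\tag{2}$$

With $U=\sigma_x-\sigma_{x'}$ we also have

$$G_n(x,x')=\mathbb E\sum_{t\in\mathbb Z_q}\Big(\mathbb P(U=t\mid Y)-\frac1q\Big)^2.\tag{3}$$

By Jensen's inequality, the right side can only increase if we condition on more information. In particular $G_n$ increases with $n$. It decreases with $p$, because a larger $p$ is obtained by resampling some of the $Y_e$ uniformly.

If $\tau$ is instead drawn at inverse temperature $\beta$, then

$$G_n^\beta=\mathbb E\sum_t\Big(\mathbb P(U=t\mid Y)-\frac1q\Big)\,\mathbb P(\tau_x-\tau_{x'}=t\mid Y).$$

Therefore

$$|G_n^\beta(x,x')|\le G_n(x,x')^{1/2}.\tag{4}$$

It is convenient to generate $J$ in two steps. Each bond is independently *scrambled* with probability

$$u=\frac{pq}{q-1},$$

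and is otherwise *clean*. Clean bonds have $J_e=0$, and scrambled bonds have $J_e$ uniform on $\mathbb Z_q$. Note that $0\le u-p\le1/q$.

Suppose that no clean path joins $x$ to $x'$. We may then shift $\sigma$ on the clean cluster of $x$ and compensate on the scrambled bonds, without changing $Y$. So $U$ is uniform given $Y$ and the set of clean bonds. This gives the bound $p_N\le\frac12-\frac1{2q}$ quoted above, which settles the last assertion of the theorem for $q<q_0$.

## 2. Near-Critical Percolation

### 2.1 Standard Facts

Consider bond percolation of density $v\in[\frac14,\frac34]$ on the square lattice. The scales $s,t,r,L$ in this section are powers of $2$ and at least $4$.

Let $A(x;s,r)$ be the event that four paths, alternately open and dual-open, cross the annulus with centre $x$ and radii $s,r$. Write $\pi_v(s,r)$ for its probability, with $\pi_v(r,r)=1$, and put

$$\pi=\pi_{1/2},\qquad m(r)=r^2\pi(4,r).$$

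Define two annuli

$$\mathbb A'=\{10L\le|y|\le11L\}\subset\mathbb A=\{7L\le|y|\le14L\}.$$

A cycle in either one is *surrounding* if its winding number about the centre is nonzero.

We use the following known facts. The first three come from Kesten's scaling theory [14]; see also [15]. For the last two, see [16].

- **(P1)** $\pi(s,t)\pi(t,r)\asymp\pi(s,r)$, and $\pi(s,r)\ge c(s/r)^{2-a}$ for some $a>0$. Hence
$$(r/s)^2\pi(s,r)\asymp m(r)/m(s)\ge c(r/s)^a .$$
Also $m(2r)\le4m(r)$.
- **(P2)** If $|v-\frac12|\,m(r)\le K$, then $\pi_v(s,t)\le C_K\pi(s,t)$ for $s\le t\le r$.
- **(P3)** For each $\delta>0$ there is $K$ such that, if $(v-\frac12)m(L)\ge K$, then $\mathbb A'$ contains an open surrounding cycle with probability at least $1-\delta$.
- **(P4)** For $v\le\frac12$, the number of disjoint open crossings of an annulus with radii $r,2r$ has an exponential tail, uniformly in $r$.
- **(P5)** (Peierls.) There is $\delta_0>0$ with the following property. Suppose that any $k$ given sites of $\mathbb Z^2$ are all bad with probability at most $\delta_0^k$. Then any two sites of a square are joined inside it by a nearest-neighbour path of good sites with probability at least $\frac12$. Also, an annulus with radii $R,2R$ contains a surrounding nearest-neighbour cycle of good sites with probability at least $1-Ce^{-cR}$.

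Facts (P2) and (P3) restate Kesten's results without naming the correlation length $\xi$. These results are that $|v-\frac12|\,m(\xi)\asymp1$, that arm probabilities are stable below $\xi$, and that crossing probabilities converge exponentially above $\xi$.

Call a bond *$r$-important* if four alternating arms run from it to distance $2r$ from its midpoint. This holds if the bond lies on an open cycle that leaves a slightly larger box, while its ends have no other open connection within that box. If a bond is $r$-important and $s\le r$, then $A(x;s,r)$ occurs at the point $x\in s\mathbb Z^2$ nearest to its midpoint.

We call the points of $10L\mathbb Z^2$ *blocks*. If $y,y'$ are neighbouring blocks, any surrounding cycles in $y+\mathbb A$ and $y'+\mathbb A$ intersect. Indeed, their interiors overlap and neither can enclose the other.

### 2.2 How Many Bonds Are Important?

Both halves of the proof use one moment estimate. Its method follows the one-arm estimates of Nguyen and Kiss [17]. Moments of pivotal counts on the triangular lattice were studied in [18].

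**Lemma 1.** *Let $s\le r$ and $|v-\frac12|\,m(r)\le K$. Fix a box of side at most $100r$, and let $X(s,r)$ be the set of $x\in s\mathbb Z^2$ in the box for which $A(x;s,r)$ occurs. Put $\mu=m(r)/m(s)$. With constants depending only on $K$,*

$$\mathbb E\binom{|X(s,r)|}{k}\le\big(Ck^{-a/4}\mu\big)^k\qquad(k\ge1).\tag{5}$$

*For $s\le t\le r$, the mean number of pairs in $X(s,r)$ at distance at most $t$ is at most $C(t/r)^a\mu^2$.*

**Proof.** Fix $k$ points of $s\mathbb Z^2$ in the box. Order them so that each $x_i$ is a remaining point farthest from $\{x_1,\dots,x_{i-1}\}$. Call that distance $d_i$, with $d_1=\infty$.

The set $\mathcal N_t=\{x_i:d_i>t\}$ has mutual distances greater than $t$, and all $k$ points lie within $t$ of it. Let $D_i$ be the least power of $2$ that is at least $\min(d_i,r)$. We first show that

$$\mathbb P_v\Big(\bigcap_iA(x_i;s,r)\Big)\le C^k\prod_i\pi(s,D_i).\tag{6}$$

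Consider the pairs $(i,t)$ with $s\le t<D_i$. For these, $x_i\in\mathcal N_t$. Call such a pair *free* if none of the points is at distance in $(t/4,8t]$ from $x_i$. Attach to each free pair the annulus with centre $x_i$ and radii $t,2t$.

Free pairs with different centres have disjoint annuli. To see this, take a point $y$ of the annulus of $(i,t)$. The nearest of the $k$ points to $y$ lies within $t/4$ of $x_i$, and its distance from $y$ is between $3t/4$ and $2t$. Suppose $y$ also lies in the annulus of a free pair $(j,t')$ with $t'\le t$. Then $t'\ge t/2$ and $|x_i-x_j|\le t/2\le t'$. Both centres belong to $\mathcal N_{t'}$, so $i=j$.

At most $Ck$ pairs are not free. If $(i,t)$ is not free, there is $x_l\in\mathcal N_{t/8}$ with $l\ne i$ and $|x_l-x_i|\le9t$. The index $h=\max(i,l)$ then satisfies $t/8<d_h\le9t$. A given $h$ allows at most seven values of $t$. For each of them, at most $19^2$ points of $\mathcal N_t$ lie within $9t$ of $x_h$.

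For each $i$, merge the annuli of consecutive free pairs. This gives at most $Ck$ disjoint annuli, each crossed by four arms. Apply independence and (P2). Then use (P1) to insert the non-free scales and to join the factors belonging to each $i$. This proves (6).

Now attach each $x_i$ with $i\ge2$ to a nearest earlier point. The result is a rooted tree, and there are at most $4^k$ rooted plane trees with $k$ vertices. Given its parent and $D_i$, the point $x_i$ has at most $C(D_i/s)^2$ possible positions. The same bound holds for the root. Summing (6) over all sets of $k$ points therefore gives at most

$$C^k\sum_{(D_i)}\prod_i\frac{m(D_i)}{m(s)}.$$

Since $|\mathcal N_t|\le(100r/t+1)^2$, at least half of the $D_i$ are at most $800r/\sqrt k$ when $k\ge5$. By (P1),

$$\sum_{D\le \min(t,r)}m(D)\le Cm(r)(t/r)^a .$$

There are at most $2^k$ choices for the half, and (5) follows. The case $k\le4$ is absorbed in the constant. The same sum with $k=2$ and $D_2\le t$ gives the bound on close pairs. ∎

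Since $\mu\ge c$, estimate (5) implies

$$\big(\mathbb E|X(s,r)|^k\big)^{1/k}\le C_k\,\mu,\qquad \mathbb E\,e^{h|X(s,r)|/\mu}\le C_h\quad\text{for every }h>0.\tag{7}$$

## 3. The Ferromagnetic Side

In this section the open bonds are the clean ones, of density $v=1-u$. We show that a Gibbs sample satisfies every bond of the clean loops on the scale of the correlation length.

Fix a small $\delta>0$, to be specified in Section 3.3, and take $K$ from (P3) for $\delta/2$. Let $\eta>0$ be a small constant, chosen in Section 3.2. Let $L$ be the least power of $2$ with $m(L)\ge\eta\ln q$, and set

$$v=\frac12+\frac K{m(L)},\qquad \ell=\Big\lfloor\frac{\ln q}{10}\Big\rfloor .$$

For large $q$ we have $m(L)\le4\eta\ln q$ and $L\le(C\ln q)^{1/a}$. Lemma 1 applies for all $r\le2L$, with constants that do not depend on $\eta$.

### 3.1 Accidental Cancellations

Over a large alphabet, one can afford a union bound over the possible locations of errors; compare [19]. We need an economical way of describing these locations.

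The *base point* of a bond is its left or lower end. Let $F$ be a set of bonds with base points in $[-64L,64L)^2$. Subdivide this square dyadically. Let $N_j(F)$ be the number of subsquares of side $2^j$ that contain a base point of $F$, and define

$$\operatorname{cost}(F)=\sum_{1\le 2^j\le128L}N_j(F).$$

The cost is increasing in $F$.

Call a bond configuration $J'$ *sound* if there is no nonempty $F$ of cost at most $\ell$ such that $J'_e\neq0$ for all $e\in F$ and $\sum_{e\in F}\pm J'_e=0$ for some choice of signs.

**Lemma 2.** *If $J'$ has the law of $J$, it is sound with probability at least $1-\sqrt q/(q-1)$.*

**Proof.** A set of base points is determined by listing, for each occupied square, which of its four subsquares are occupied. So at most $16^\ell$ such sets have cost at most $\ell$. At each base point there are eight choices of bonds and signs. Hence there are at most $128^\ell\le\sqrt q$ signed sets.

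Fix one signed set and condition on all but one of its bonds. The last bond must take a prescribed nonzero value, which has probability at most $1/(q-1)$. ∎

### 3.2 Clean Loops Are Satisfied

An *$r$-window* is a square of side $32r$ with corners in $16r\mathbb Z^2$. Every set of diameter at most $16r$ lies in some $r$-window.

Call the clean configuration *regular* if both of the following hold:

1. The annulus $\mathbb A'$ contains a clean surrounding cycle.
2. For every power of two $4\le r\le2L$ and every $r$-window, the $r$-important bonds in the window and in $\Lambda_{64L-1}$ form a set of cost at most $\ell$.

Regularity depends only on the bonds in $\Lambda_{70L}$.

**Lemma 3.** *For small enough $\eta$ and all large $q$, the configuration is regular with probability at least $1-\delta$.*

**Proof.** Condition 1 fails with probability at most $\delta/2$.

Let $F$ be the set in condition 2 for a given window. For $4\le2^j\le r$, each occupied square of side $2^j$ has a corner in $X(2^j,r)$, so $N_j(F)\le4|X(2^j,r)|$. For $j=0,1$ we have $N_j\le16N_2$, and for $2^j>r$ we have $N_j\le C$. Thus

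$$\operatorname{cost}(F)\le C\ln L+C\sum_{4\le s\le r}|X(s,r)|.$$

The first term is $O(\ln\ln q)$, so it is below $\ell/2$ for large $q$. Since $\sum_s1/m(s)<\infty$, estimate (7) bounds the $L^k$ norm of the sum by $C_km(r)$. Markov's inequality gives

$$\mathbb P(\operatorname{cost}(F)>\ell)\le\big(C_km(r)/\ell\big)^k .$$

There are at most $C(L/r)^2$ relevant $r$-windows, and $m(r)\le C(r/L)^am(L)$. Fix an integer $k\ge3/a$ and sum over the windows and over $r$. Condition 2 then fails with probability at most $C(m(L)/\ell)^k\le C'\eta^k$. This is at most $\delta/2$ for small $\eta$. ∎

**Lemma 4.** *Let $q$ be large. Suppose that the clean configuration is regular and that $J'=J-\nabla S$ is sound. Then $S$ is constant on every clean cycle in $\mathbb A'$.*

**Proof.** We prove the following statement by induction over $D=32,64,\dots,32L$:

> $J'$ vanishes on every clean cycle of diameter at most $D$ contained in $\Lambda_{64L-D}$.

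Let $\Gamma$ be such a cycle, and let $F$ be the set of its bonds with $J'_e\ne0$. Since $J=0$ on $\Gamma$, the oriented sum of $J'=-\nabla S$ around $\Gamma$ vanishes. Thus $\sum_{e\in F}\pm J'_e=0$. By soundness, it suffices to show that $\operatorname{cost}(F)\le\ell$, for then $F$ is empty.

For $D=32$, the cost is at most $C\ln L\le\ell$.

Now let $D=16r$ with $r\ge4$. By induction we may assume that $\Gamma$ has diameter greater than $8r$. If a bond of $\Gamma$ lies on a clean cycle of diameter at most $8r$, that cycle is contained in $\Lambda_{64L-8r}$. By induction the bond is not in $F$.

Every bond of $F$ therefore lies on $\Gamma$ but on no clean cycle of diameter at most $8r$. Such a bond is $r$-important. Since $\Gamma$ lies in an $r$-window, regularity gives $\operatorname{cost}(F)\le\ell$.

The case $D=32L$ covers all cycles in $\mathbb A'$. On them $\nabla S=J-J'=0$. ∎

### 3.3 Long-Range Order

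Let $S$ be a Gibbs sample in $\Lambda_n$ on the N-line. Consider the blocks $y$ with $y+\Lambda_{70L}\subset\Lambda_n$. Call such a block *good* if, after translation by $y$, the clean configuration is regular and $J'$ is sound.

By (2) and Lemmas 2 and 3, each of these two requirements fails with probability at most $\delta$ for large $q$. The two requirements depend on each other. However, each one separately is independent among blocks at mutual distance at least $150L$.

If $k$ given blocks are bad, at least $k/2$ of them fail the same requirement. Among these, at least $k/450$ are at mutual distance at least $150L$. The probability that all $k$ are bad is therefore at most $2^{k+1}\delta^{k/450}$. We fix $\delta$ so that this is at most $\delta_0^k$.

By (P5), any two blocks are joined by good blocks with probability at least $\frac12$. The clean surrounding cycles along such a path intersect successively. By Lemma 4, $S$ takes one value on all of them.

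There are asymptotically $|\Lambda_n|/(10L)^2$ blocks, and each site lies in a bounded number of their annuli. Hence

$$\liminf_nM_n\ge cL^{-4}-\frac1q\ge(\ln q)^{-\gamma}$$

for large $q$ and a suitable $\gamma$. This holds at a value of $u$ that is at least $\frac12-K/(\eta\ln q)$. Since $u-p\le1/q$ and $M_n$ decreases with $p$, part (a) follows.

## 4. The Paramagnetic Side

From now on the open bonds are the duals of the scrambled bonds. They form a percolation configuration $\omega$ of density $u$ on the dual lattice.

A cycle of $\omega$ that separates $x$ from $x'$ makes $U$ uniform, but long cycles are rare when $u<\frac12$. We show that two clusters which touch in enough places behave as if they were joined.

### 4.1 Switches and Links

Regard a $\mathbb Z_q$-valued function on oriented bonds as a flow on the dual bonds that cross them. Choose the sign so that the unit flow along a closed dual walk is $\nabla h$, where $h(x)$ is the winding number of the walk about $x$.

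Colour the dual vertices black and white like a chessboard. Every dual bond belongs to the *star* of exactly one black vertex, so the stars are independent. For each black vertex, choose independently a uniform pair of its four neighbours, called its *ports*.

A black vertex $z$ is a *switch* if its star has exactly one open bond and this bond leads to a port. Its *charge* $f_z$ is the flow of $J$ out of $z$ along that bond. Let $\omega^\circ$ be $\omega$ with the bonds of all switches deleted.

Tile the plane by $L\times L$ cells $Q$, and let $Q^+$ be the concentric square of side $3L$. Take a cell $Q$ and two distinct clusters $\mathcal K_0,\mathcal K_1$ of $\omega^\circ$ restricted to $Q^+$. The associated *link* is the set of switches in $Q$ with one port $z^0\in\mathcal K_0$ and the other port $z^1\in\mathcal K_1$. Each switch belongs to at most one link.

Order the two clusters of each link by a fixed rule, and label the ports of the remaining switches by a fixed rule. Let $b_z\in\{0,1\}$ be the label of the port to which $z$ is attached.

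By the *geometry* we mean $\omega^\circ$, the set of switches and their ports. The geometry determines the links. Given the geometry, the bits $b_z$, the charges $f_z$ and the values of $J$ on $\omega^\circ$ are independent and uniform.

For a link $\alpha$ put

$$T_\alpha=\sum_{z\in\alpha}b_zf_z,\qquad\text{and let}\quad\nu=\lceil5\log_2q\rceil .$$

The next lemma is the familiar near-uniformity of random subset sums [20], stated in a form that leaves no error term.

**Lemma 5.** *Using independent auxiliary randomness, one can declare some links* exact *so that the following holds. Given the geometry, links are exact independently, and a link with at least $\nu$ switches is exact with probability at least $1-2/q$. Given also the charges and the set of exact links, the bits of different links remain independent, and $T_\alpha$ is uniform for each exact link.*

**Proof.** Let $|\alpha|\ge\nu$, and let $P_f$ be the law of $T_\alpha$ given the charges. For $b\ne b'$, the sum $\sum(b_z-b_z')f_z$ has a coefficient $\pm1$ and is therefore uniform. Hence

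$$\mathbb E\sum_t\big(P_f(t)-1/q\big)^2\le2^{-\nu}\le q^{-5}.$$

By Markov's inequality, with probability at least $1-1/q$ we have $P_f(t)\ge q^{-1}-q^{-2}$ for all $t$. In that case, and only then, declare $\alpha$ exact with probability $(q^{-1}-q^{-2})/P_f(T_\alpha)$.

For such charges, the event that $\alpha$ is exact and $T_\alpha=t$ has conditional probability $q^{-1}-q^{-2}$ for every $t$. The construction is carried out separately for each link, so all the claims follow. ∎

Let $\mathcal G$ denote the geometry, the charges and the set of exact links. Let $\hat\omega$ consist of $\omega^\circ$ together with both port bonds of every switch in an exact link. Then $\hat\omega$ is determined by $\mathcal G$.

### 4.2 A Loop of Links Hides the Relative Spin

**Lemma 6.** *Suppose that $\hat\omega$ contains a closed walk with winding number $\pm1$ about $x$ and $0$ about $x'$. Suppose that, for each link it uses, $Q^+$ contains neither $x$ nor $x'$. Let $\Lambda_n$ contain the walk and these squares. Then $U$ is uniform given $(Y,\mathcal G)$.*

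**Proof.** Condition on $\mathcal G$ and fix such a walk. The index $\alpha$ runs over the links that it uses. Let $\mathcal W$ be the group of flows supported on the bonds of $\omega^\circ$ in the volume.

Let $\phi_z$ be the unit flow along $z^0\to z\to z^1$. The contribution of a switch $z$ to $J$ is $b_zf_z\phi_z$, plus a term determined by $\mathcal G$.

Choose one switch in each link $\alpha$, and call its flow $\phi_\alpha$. For any $z\in\alpha$, paths in $\mathcal K_0$ and $\mathcal K_1$ complete the two passages to a closed walk inside $Q^+$. If $h_z$ is its winding number, then

$$\phi_z-\phi_\alpha-\nabla h_z\in\mathcal W,\qquad h_z(x)=h_z(x')=0.\tag{8}$$

Put $\tilde\sigma=\sigma+\sum_\alpha\sum_{z\in\alpha}b_zf_zh_z$. By (8),

$$Y=\nabla\tilde\sigma+\sum_\alpha T_\alpha\phi_\alpha+W+R,\qquad U=\tilde\sigma_x-\tilde\sigma_{x'}.$$

Here $W\in\mathcal W$ is the restriction of $J$ to $\omega^\circ$ plus a function of the bits. The term $R$ depends only on $\mathcal G$ and on the bits outside the chosen links.

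Given all the bits, $\tilde\sigma$ and $W$ are independent and uniform. By Lemma 5, the $T_\alpha$ are uniform, independent of each other, and independent of $R$. Thus $(\tilde\sigma,(T_\alpha),W)$ is uniform and independent of $R$.

The flow of the given closed walk is an integer combination of the $\phi_z$ plus an element of $\mathcal W$. Applying (8) again, we find a function $h$, integers $a_\alpha$ and $w\in\mathcal W$ with

$$\nabla h=\sum_\alpha a_\alpha\phi_\alpha+w,\qquad h(x)-h(x')=\pm1.$$

For $t\in\mathbb Z_q$, consider the map

$$(\tilde\sigma,T_\alpha,W)\mapsto(\tilde\sigma+th,\;T_\alpha-ta_\alpha,\;W-tw).$$

It preserves the law and leaves $Y$ unchanged, while it shifts $U$ by $\pm t$. Hence $U$ is uniform given $Y$. ∎

### 4.3 Do the Links Percolate?

**Lemma 7.** *For each $\delta>0$ there is $B$ such that the following holds for large $q$. If $m(L)\ge B\nu$ and $u=\frac12-1/m(L)$, then $\hat\omega$ has a surrounding cycle in $\mathbb A$ with probability at least $1-\delta$.*

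We first create a cycle by opening a few switches at random, and then show that these switches belong to exact links. The first step is an enhancement argument in the manner of Aizenman and Grimmett [21]. The second is a version of the near-critical stability principle of Garban, Pete and Schramm [22].

**Proof.** Write $m=m(L)$. Both $m$ and $L$ tend to infinity with $q$. Let $\mathcal C$ be the event that a configuration has a surrounding cycle in $\mathbb A$.

Mark each black vertex of $\mathbb A'$ independently with probability $\theta=K'/m$, where $K'$ is chosen below. If a marked vertex $z$ is a switch, *activate* it by opening its second port bond $e_z$.

*Step 1: activation produces a cycle.* Let $g(v,t)$ be the probability of $\mathcal C$ when the stars centred in $\mathbb A'$ have bond density $v$ and marking probability $t$. All other stars keep density $u$.

Fix a black $z\in\mathbb A'$ and the final states of all other stars. The indicator of $\mathcal C$ is then an increasing function $\chi_z$ of the set of open bonds at $z$. A simple cycle uses either none or two of these bonds. So $\chi_z$ has the same value on singletons as on $\emptyset$. If $\chi_z$ is not constant, then $\chi_z(P)-\chi_z(\emptyset)=1$ for some pair $P$.

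Differentiating one star at a time, for $v\in[\frac14,\frac34]$, gives

$$\partial_tg=\frac{v(1-v)^3}{3}\sum_z\mathbb E\sum_P\big(\chi_z(P)-\chi_z(\emptyset)\big)\ge c\sum_z\mathbb P(\chi_z\text{ not constant}),$$

$$|\partial_vg|\le C\sum_z\mathbb P(\chi_z\text{ not constant}).$$

Hence $\partial_tg\ge c_0|\partial_vg|$ with an absolute constant $c_0>0$. Integrating along a straight line gives $g(u,\theta)\ge g(u+c_0\theta,0)$.

Now $(u+c_0\theta-\frac12)m=c_0K'-1$. By (P3) we can fix $K'=K'(\delta)$ so that $g(u,\theta)\ge1-\delta/4$.

*Step 2: the necessary switches are far apart.* When $\mathcal C$ occurs after activation, choose an inclusion-minimal set $Z$ of activated switches whose activation suffices. The set may be empty. Every bond of $F=\{e_z:z\in Z\}$ is pivotal for $\mathcal C$ in $\omega\cup F$.

Let $\mathcal I$ be the set of $L$-important bonds within distance $12L$ of the centre. An open pivotal bond whose black end is in $\mathbb A'$ belongs to $\mathcal I$. Indeed, it lies on a surrounding cycle, and the box of radius $3L-1$ around it lies inside $\mathbb A$. A bypass within that box would preserve the winding number, contradicting pivotality.

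Fix a set $F$ of bonds with distinct black ends. For $F$ to arise as above, its bonds must be closed in $\omega$, they must all be pivotal in $\omega\cup F$, and their black ends must be marked. Opening the bonds of $F$ shows that this has probability at most

$$\Big(\theta\,\frac{1-u}u\Big)^{|F|}\mathbb P(F\subset\mathcal I)\le(2\theta)^{|F|}\,\mathbb P(F\subset\mathcal I).$$

Let $\rho\le\frac12$ be a power of $2$. Let $N_\rho$ count the pairs in $\mathcal I$ at distance at most $\rho L+1$. Summing over all $F$ that contain such a pair gives

$$\mathbb P(Z\text{ has two points within }\rho L)\le(2\theta)^2\,\mathbb E\big[N_\rho(1+2\theta)^{|\mathcal I|}\big].$$

Apply Lemma 1 with $s=4$ and $r=L$. Each point of $X(4,L)$ corresponds to a bounded number of bonds. For large $L$, the lemma and (7) give

$$\mathbb EN_\rho\le C(\rho^am^2+m),\qquad\mathbb E\big[|\mathcal I|^2e^{4\theta|\mathcal I|}\big]\le C_{K'}m^2 .$$

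Since $N_\rho\le N_\rho^{1/2}|\mathcal I|$, the Cauchy–Schwarz inequality bounds the probability above by $C_{K'}(\rho^a+1/m)^{1/2}$. Fix $\rho=\rho(\delta)$ so that this is at most $\delta/4$ for large $q$.

*Step 3: the necessary switches lie in exact links.* Suppose that the points of $Z$ are more than $\rho L$ apart. Take a simple surrounding cycle in $\omega\cup F$. By minimality it passes through every $z\in Z$. It passes through no other switch, because the other switches have degree one.

Let $z\in Z$ lie in the cell $Q$, and note that $Q^+\subset\mathbb A$. Follow the cycle away from either port of $z$. For a distance $\rho L/2$ it stays in $\omega^\circ$ and in $Q^+$. Both ports thus belong to clusters of $\omega^\circ$ in $Q^+$ with diameter at least $\rho L/2$.

These two clusters are distinct. Otherwise $z$ could be bypassed inside $Q^+$, contrary to minimality. So $z$ belongs to a link between two clusters of diameter at least $\rho L/2$. Call such a link *large*.

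Each cluster of this diameter crosses one of $C\rho^{-2}$ fixed annuli with radii $\rho L/16$ and $\rho L/8$. Distinct clusters cross disjointly. By (P4), their number has second moment at most $C_\rho$. Only boundedly many cells meet $\mathbb A'$, so the mean number of large links in these cells is at most $C_\rho$.

Two things can still go wrong.

- Some large link with fewer than $\nu$ switches contains a marked switch. This has probability at most $C_\rho\,\theta\nu\le C_\rho K'/B$.
- Some large link with at least $\nu$ switches is not exact. By Lemma 5 this has probability at most $2C_\rho/q$.

Choose $B$ and then $q$ large enough that each probability is at most $\delta/4$. Outside the four exceptional events, every switch of $Z$ belongs to an exact link. The surrounding cycle then lies in $\hat\omega$. ∎

### 4.4 Exponential Decay

Let $L$ be the least power of $2$ with $m(L)\ge B\nu$, and put $u=\frac12-1/m(L)$. Then $m(L)\le4B\nu$. Hence $u\le\frac12-c/\ln q$ and $L\le(C\ln q)^{1/a}$.

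Call a block $y$ *good* if $\hat\omega$ has a surrounding cycle in $y+\mathbb A$. This event depends only on the stars and auxiliary variables within distance $18L$ of $y$. With $\delta$ fixed small enough in Lemma 7, the hypothesis of (P5) holds.

Let $d=|x-x'|\ge300L$. With probability at least $1-Ce^{-cd/L}$, a cycle of good blocks surrounds $x$ at distances between $d/3$ and $2d/3$ from it. The surrounding cycles of successive blocks intersect, so we can concatenate arcs of them into a closed walk in $\hat\omega$.

Each arc stays within $14L$ of its block, whereas $x$ and $x'$ are at least $100L$ away. The walk therefore has the same winding numbers as the cycle of blocks, namely $\pm1$ about $x$ and $0$ about $x'$. The squares $Q^+$ of its links avoid both points.

The event just described is determined by $\mathcal G$. On it, Lemma 6 applies for all large $n$. Conditioning additionally on $\mathcal G$ in (3), we obtain

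$$G_n(x,x')\le Ce^{-cd/L}.$$

After enlarging $C$ this also covers $d<300L$. By the monotonicity in Section 1.4, it holds for every $n$ and every larger $u$. Since $u\ge p$, it holds for all $p\ge\frac12-c/\ln q$. Inequality (4) extends it to every temperature. This proves part (b), and with it the theorem. ∎

## 5. Summary and Remaining Problems

We have shown that $\frac12-p_N(q)$ is of exact order $1/\ln q$ on the square lattice, as the duality formula predicts. The two bounds come from the same scale, at which a box contains about $\ln q$ important bonds. Well below that scale, clean loops are too easily described to be imitated by accident, and the Gibbs state satisfies them. Well above it, neighbouring scrambled clusters touch often enough to hide the relative orientation of the spins. The argument uses only that the spins form an abelian group with $q$ elements.

Three questions remain open. First, our constants are not explicit, and we have proved neither that $(\frac12-p_N)\ln q$ converges nor that its limit is $\ln2$. Second, part (a) concerns only the N-line, so the ferromagnetic boundary may be re-entrant below it. Third, the heuristic of Section 1.3 suggests a shift of order $1/\ln q$ from the percolation threshold in higher dimensions as well, but our proof depends on planar scaling theory.
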